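\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Almost all $N$-party entangled states can reproduce\\
only $N^{1+o(1)}$ outcomes of a classical game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To reproduce a classical game with $M$ different outcomes, local unitary operators must turn the shared state into $M$ mutually orthogonal states. It was recently shown that some $N$-qubit states cannot reach the maximum $M=2^N$, even if the players coordinate their operators. We determine the largest $M$ for a typical state up to logarithmic factors. Every $N$-qubit state outside a closed set of measure zero has $M=O(N\log^{13}N)$, while a random state attains $M\ge 3N-O(\log N)$ with probability exponentially close to one. Corresponding bounds hold in every fixed local dimension. Thus local unitary operators can write only $(1+o(1))\log_2N$ bits into a typical state without error, compared with $N$ bits for a product or GHZ state of qubits.
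\end{abstract}
\maketitle

{\bf\textit{a. Introduction}:} Entanglement enlarges what separated parties can achieve, but it can also restrict the classical information that they can write into a shared state. Quantum games bring out both effects. In the scheme of Eisert {\it et al.} \cite{Eisert}, the moves are local unitary operators and a referee obtains the payoffs from a measurement. The scheme contains the classical game only if classical moves with different payoffs lead to orthogonal states.

In this paper we use the following model. (1) A referee distributes a pure state $\ket{\Psi}$ of $N$ systems of dimension $d\ge2$, one to each player. (2) For each joint strategy, the players apply an operator $g=g^{(1)}\otimes\cdots\otimes g^{(N)}$ with $g^{(i)}\in{\rm SU}(d)$, which we call a product unitary. (3) A joint measurement must return the classical payoff vector with certainty. The players are {\it independent} if $g^{(i)}$ depends only on the strategy of player $i$, and {\it coordinated} if it may depend on the whole joint strategy.

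Let $\mu(\Psi)$ be the largest $M$ for which there are product unitaries $g_1,\ldots,g_M$ with
\begin{equation}\label{orth}
\bra{\Psi}g_a^\dagger g_b\ket{\Psi}=0\qquad(a\ne b).
\end{equation}
Coordinated players can reproduce a game if and only if it has at most $\mu(\Psi)$ different payoff vectors. For independent players this condition is still necessary.

Shimamura {\it et al.} \cite{SOMI} studied independent players with one qubit and two strategies each. They proved that the only entangled Dicke states giving $2^N$ orthogonal outputs are $\ket{1,1}$ and $\ket{2,2}$, so that the W states with $N\ge3$ fail. The independent case was developed in Ref.~\cite{OSI}, and Kruszynska and Kraus \cite{KK} identified the usable states as those whose amplitudes have equal moduli in some product basis. Coordination removes the obstruction for the W states, as shown by Tanaka {\it et al.} \cite{TMM}, who asked whether $\mu(\Psi)=2^N$ for every state.

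Pimpel {\it et al.} \cite{PRT} conjectured a negative answer for four qubits and asked about the volume of the failing states. They compared the number of real equations in Eq.~(\ref{orth}) with the number of free parameters. In our notation these are $M(M-1)$ and $\kappa N(M-1)$, where
\[
\kappa=d^2-1 ,
\]
which suggests $M\le\kappa N$. The count is only a heuristic, because the equations can be highly redundant. If the $g_a$ form a group, for example, at most $M-1$ real equations remain. Pauwels and G\"uhne \cite{PG} proved the conjecture, with an explicit counterexample, by a dimension comparison based on an identity for complete bases. Combined with an extension argument in Ref.~\cite{PRT}, this gives $N$-qubit states with $\mu\le(15/16)2^N$. Eisfeld {\it et al.} \cite{EKW} proved that some state fails to generate a complete basis whenever the parameter count predicts so. For three qubits every state succeeds \cite{SZ}.

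These no-go theorems establish the existence of states that miss a complete basis. We show that almost every state misses it by an exponential factor, and that the parameter count is correct up to logarithms. To our knowledge, no subexponential upper bound on $\mu$ was known for any sequence of states.

Call an unnormalized vector {\it generic} if the real and imaginary parts of its $D=d^N$ amplitudes are algebraically independent over $\Q$. Throughout, $d$ is fixed, constants may depend on $d$, and $\log=\log_2$.

{\it Theorem 1.} There is a constant $C$ such that, for all $N\ge2$, every generic $\ket{\Psi}$ satisfies
\begin{equation}\label{upper}
\mu(\Psi)\le CN\log^{13}N .
\end{equation}

{\it Theorem 2.} With probability $1-e^{-\Omega(N)}$, a Haar-random state satisfies
\begin{equation}\label{lower}
\mu(\Psi)\ge\kappa N-3\kappa\log_dN-O(1).
\end{equation}

A standard Gaussian vector is almost surely generic, and its direction is Haar distributed. Also, the states with $\mu\ge M$ form a closed set, by compactness of ${\rm SU}(d)$. Hence Eq.~(\ref{upper}) holds on an open dense set of full measure. By the Lindemann--Weierstrass theorem, an explicit generic vector has the amplitudes $e^{\sqrt{p_{2j-1}}}+ie^{\sqrt{p_{2j}}}$, where $p_j$ is the $j$-th prime.

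{\bf\textit{b. Orthogonality requires many parameters}:} To allow for all possible redundancies, we count equations by linear rank and parameters by transcendence degree. In this section we show that a generic state needs at least half as many parameters as there are independent equations. The next section shows that so many parameters are not available.

Each product unitary is given together with its $N$ factors. For a set of sites $I\subseteq[N]=\{1,\ldots,N\}$, put $g^I=\bigotimes_{i\in I}g^{(i)}$. For a finite family $F$ of product unitaries, let $r_I(F)$ be the dimension of the complex span of $\{g^I:g\in F\}$, and let $r(F)=r_{[N]}(F)$. We often use the following fact: if finitely many vectors lie outside a subspace, some linear functional vanishes on the subspace and on none of those vectors. Applying such a functional to the sites in $I^c$ gives $r_I\le r$. Clearly also $r\le r_Ir_{I^c}$.

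For a subfield $k\subseteq\C$, let $k(F)$ be the field generated over $k$ by the entries of all factors of all members of $F$. Let $t(F/k)$ be its transcendence degree over $k$, and put $t(F)=t(F/\Q)$. This quantity cannot increase when $k$ grows. The factors have determinant one, so their adjoints are polynomials in their entries. Therefore
\begin{gather}
t(g^\dagger/k)=t(g/k)\le\kappa N,\nonumber\\
t(gh/k)\le t(g/k)+t(h/k).\label{tri}
\end{gather}
For any indexed family $\{g_a\}$ we write $h_{ab}=g_a^\dagger g_b$. If the $g_a^I$ are linearly independent, then so are the $h_{ab}^I$ when one of the two indices is held fixed.

(i) {\it If a random set $I$ contains each site with probability at least $1-\theta$, then $\Pr[r_I(F)<r(F)/2]\le\theta\log r(F)$}:

Expand operators in tensor products of matrix units, labelled by words $\alpha\in[d^2]^N$ in lexicographic order. The leading word of a nonzero operator is the largest word with a nonzero coefficient. By Gaussian elimination, the number of leading words occurring in a subspace equals its dimension.

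Suppose that $v\in{\rm span}\,F$ has leading word $\alpha$. The operator on $I$ with coefficients $\beta\mapsto v_{(\beta,\alpha_{I^c})}$ lies in the span of the $g^I$ and has leading word $\alpha_I$. Now take $\alpha$ uniformly among the $r(F)$ leading words of ${\rm span}\,F$. As in Shearer's inequality \cite{CGFS}, the chain rule for the Shannon entropy gives
\[
\log r_I\ge H(\alpha_I)\ge\sum_{i\in I}H(\alpha_i|\alpha_1,\ldots,\alpha_{i-1}).
\]
Hence $\E\log r_I\ge(1-\theta)\log r$. Markov's inequality for the nonnegative variable $\log(r/r_I)$ proves (i).

(ii) {\it Let $\ket{\Psi}$ be generic and let $\bra{\Psi}h\ket{\Psi}=0$ for all $h\in F$. If $r=r(F)\ge2$ and $\lceil2\log r\rceil\log r<N$, then $t(F)\ge r/2$}:

Apply (i) to the complement $I$ of a uniformly random set $J$ of $\lceil2\log r\rceil$ sites. For some $J$ we have $m:=r_I(F)\ge r/2$. Choose $h_1,\ldots,h_m\in F$ whose restrictions to $I$ are independent, and put $H_c=\sum_jc_jh_j$.

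We first show that ${\rm rank}\,H_c\ge m$ for all $c\ne0$. There are $m$ matrix positions on which $h_1^I,\ldots,h_m^I$ are already independent. View $H_c$ as a matrix on $I$ whose entries are blocks acting on $J$. For every $j$, some linear combination of the $m$ blocks at these positions equals $c_jh_j^J$. If $c_j\ne0$, this operator has rank $d^{|J|}\ge m^2$. Each block has rank at most ${\rm rank}\,H_c$, so ${\rm rank}\,H_c\ge m$.

Next, consider the complex variety
\[
X=\{(x,y)\in\C^{2D}:y^{T}h_jx=0,\ j=1,\ldots,m\},
\]
whose codimension is known as the geometric rank \cite{KMZ}. At points where the $m$ differentials are independent, $X$ has dimension $2D-m$. At any other point, $H_cx=0$ and $y^TH_c=0$ for some $c\ne0$. Since $c$ matters only up to scale, these points form a set of dimension at most $(m-1)+2(D-m)<2D-m$. Thus $\dim X\le2D-m$.

The variety is defined over $\Q(F)$ and contains $(\Psi,\overline{\Psi})$. The coordinates of this point therefore have transcendence degree at most $2D-m$ over $\Q(F)$. Over $\Q$ they have transcendence degree $2D$. Hence $t(F)\ge m$.

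(iii) {\it Let $g_1,\ldots,g_M$ be linearly independent product unitaries. Let $n$ be even, let $\Delta\le n/2$ be a positive integer, and suppose that $M\ge d^2\Delta^2n$. Then some set $S$ of $n$ indices satisfies $r(\{h_{ab}:a,b\in S\})\ge n\Delta/4$}:

Let $J$ be the shortest initial segment of sites with $r_J(\{g_a\})\ge\Delta$, and put $I=J^c$. One more site multiplies the rank by at most $d^2$. Hence $r_J\le d^2\Delta$ and $r_I\ge M/r_J\ge n\Delta$. Choose a set $B$ of $\Delta$ indices with independent $g_b^J$, and a set $R$ of $n\Delta$ indices with independent $g_a^I$.

We select $a_1,\ldots,a_{n/2}\in R$ in turn. After $j<n/2$ selections, the span $V$ of $\{h^I_{a_ib}:i\le j,\ b\in B\}$ has dimension less than $|R|/2$. For each $b$, more than half of the independent operators $h^I_{ab}$, $a\in R$, lie outside $V$. By averaging, some $a\in R$ has $h_{ab}^I\notin V$ for at least $\Delta/2$ indices $b\in B$. Set $a_{j+1}=a$.

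Apply to the sites in $I$ a functional that vanishes on $V$ and on none of these $h^I_{ab}$. It annihilates all the earlier $h_{a_ib}$. It maps the new $h_{ab}$ just found to nonzero multiples of the independent operators $h_{ab}^J$. Each selection thus raises the rank by at least $\Delta/2$. Any set $S$ of size $n$ containing $B$ and all the $a_i$ proves (iii).

{\bf\textit{c. Generic states cannot be used for large games}:} We now prove that redundancy among the $h_{ab}$ forces a nearly proportional loss of parameters. The model for such a statement is Freiman's lemma \cite{TV}, by which a set with a small sumset has small dimension. A version for subspaces of a commutative function field, with transcendence degree as the dimension, appears in Ref.~\cite{BCZ}. Here the operators do not commute and the linear relations have arbitrary complex coefficients, so we use the tensor structure instead. Dividing the factors into groups, as in the next step, is familiar from Kruskal-type theorems \cite{LP}.

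In this section $n\ge512$ and $L=\lceil\log n\rceil$.

(iv) {\it Let $F$ be a linearly independent family of at most $n$ product unitaries. Let $U=U_1\cup\cdots\cup U_m$ with $1\le m\le n$, where $U_j$ consists of at most $n^2$ product unitaries whose factors have entries in a field $k_j$. If $t(h/k_j)\ge128\kappa mL^2$ for all $h\in F$ and all $j$, then}
\begin{equation}\label{sep}
r(U\cup F)\ge r(U)+|F|/2 .
\end{equation}

To prove this, assign the sites independently to disjoint sets $J_1,\ldots,J_m,I$. A site goes to each $J_j$ with probability $1/(4mL)$, and otherwise to $I$.

Fix $h\in F$ and $j$, and divide each factor of $h$ by one of its nonzero entries. That entry is algebraic over the resulting ratios, because the factor has determinant one. The ratios therefore have transcendence degree $t(h/k_j)$ over $k_j$. Each site contributes at most $\kappa$ ratios to a transcendence basis. So we can choose one ratio $z_i$ at each of $128mL^2$ different sites, with the $z_i$ algebraically independent over $k_j$.

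The number $f$ of these sites in $J_j$ is binomial with mean $32L$. By the Chernoff bound, $f>16L$ except with probability $e^{-4L}\le n^{-4}$. In that case the entries of $h^{J_j}$ include, up to a common nonzero factor, $2^f>n^2$ different squarefree monomials in the $z_i$. These are linearly independent over $k_j$. On the other hand, the entries of a complex linear combination of at most $n^2$ matrices over $k_j$ lie in the $k_j$-span of its coefficients. Consequently,
\begin{equation}\label{outside}
h^{J_j}\notin{\rm span}\{g^{J_j}:g\in U_j\}.
\end{equation}

The probability that Eq.~(\ref{outside}) fails for some pair $(h,j)$ is at most $n^{-2}$. By (i), the probability that $r_I(F)<|F|/2$ is at most $1/4$. Fix an assignment for which neither happens. On each $J_j$, apply a functional that vanishes on the span in Eq.~(\ref{outside}) and on none of the $h^{J_j}$, $h\in F$. The resulting linear map annihilates $U$ and sends each $h\in F$ to a nonzero multiple of $h^I$. This proves Eq.~(\ref{sep}).

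(v) {\it There is a constant $K\ge1$ such that any linearly independent product unitaries $g_1,\ldots,g_n$ satisfy}
\begin{equation}\label{freiman}
t(\{g_a\})\le K\Big(\frac{NL}{n}\,r+nL^6\Big),
\end{equation}
{\it where $r=r(\{h_{ab}:a,b\in[n]\})$}:

We show that revealing a few randomly chosen operators leaves few free parameters in most of the others. For a tuple $T$ of indices in $[n]$, put
\begin{gather*}
k_T=\Q(\{g_c:c\in T\}),\\
E_T=\{h_{ac}:a\in[n],\ c\in T\}.
\end{gather*}
Random tuples always have independent uniform entries. Fix $T$ of length $u$, where $1\le u\le n/512$, and set
\[
s=512u,\qquad\lambda=2\kappa nL^3/u .
\]
Call an index $b$ {\it good} if $r(E_{(T,b)})-r(E_T)<n/32$. Let $\gamma(T)$ be the fraction of indices that are not good. Say that an $s$-tuple $P$ {\it links} $b$ to $a$ if $t(h_{ab}/k_{(T,P)})<\lambda$.

{\it Step 1.} Let $b$ be good and let $A\subseteq[n]$ have size at least $n/8$. We claim that a random $P$ links $b$ to some element of $A$ with probability at least $1/2$.

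Call $P$ {\it remote} if it links $b$ to no element of $A$, and suppose that remote tuples have probability greater than $1/2$. Let $W\subseteq[n]$ satisfy $|W|\ge16n/s$. Since $s\le n$, the number of different elements of $W$ in $P$ has mean
\[
|W|\,[1-(1-1/n)^s]\ge|W|s/(2n)\ge8 .
\]
Its variance is at most its mean, because the events that different indices occur are negatively correlated. By Chebyshev's inequality, it is at least half its mean with probability at least $1/2$. Some remote tuple therefore covers at least a fraction $s/(4n)$ of $W$.

Apply this repeatedly to the set of uncovered indices, starting from $[n]$. We obtain remote tuples $P_1,\ldots,P_m$ that leave fewer than $16n/s$ indices uncovered, where $1\le m\le n$ and
\[
m\le(4n/s)\ln n+1\le5nL/s .
\]
Put $U_j=\{h_{ac}:a\in P_j,\ c\in T\}$ and $k_j=k_{(T,P_j)}$. Since $128\kappa mL^2\le\lambda$, we can apply (iv) to $F=\{h_{ab}:a\in A\}$. This gives $r(E_{(T,b)})\ge r(U)+n/16$. However, $U$ contains all but at most $16nu/s=n/32$ members of $E_T$, so $r(E_T)\le r(U)+n/32$. These inequalities contradict the goodness of $b$.

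{\it Step 2.} Draw $13L$ independent $s$-tuples $P_1,\ldots,P_{13L}$. Put $k=k_{(T,P_1,\ldots,P_{13L})}$ and $\delta(a,b)=t(h_{ab}/k)$. By Eq.~(\ref{tri}), $\delta$ is a pseudometric on $[n]$ bounded by $\kappa N$. We claim that, on average over these tuples and over independent uniform $a$ and $b$,
\begin{equation}\label{mean}
\E\,\delta(a,b)\le50L\lambda+\kappa N\,[4\gamma(T)+3/n].
\end{equation}
This is immediate if $\gamma(T)>1/4$, so assume $\gamma(T)\le1/4$. We use a doubling argument, in the spirit of lower bounds for two-query locally decodable codes \cite{GKST}.

Set $B_0(b)=\{b\}$. Let $B_j(b)$ be the union of $B_{j-1}(b)$ and all $B_{j-1}(a)$ such that $P_j$ links $b$ to $a$. These sets depend only on $T,P_1,\ldots,P_j$, and every element of $B_j(b)$ is within distance $j\lambda$ of $b$. Call $b$ a {\it center} at time $j$ if $B_j(b)$ meets $B_j(a)$ for at least $n/8$ indices $a$.

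Condition on $P_1,\ldots,P_j$, and suppose that there is no center at time $j$. Ordering the sets by size shows that at least $3n/4$ indices $b$ have $|B_j(a)|\ge|B_j(b)|$ for at least $n/4$ indices $a$. At least $n/2$ of these $b$ are good. For each such $b$, at least $n/8$ of the corresponding sets $B_j(a)$ are disjoint from $B_j(b)$. Step 1 then gives $|B_{j+1}(b)|\ge2|B_j(b)|$ with probability at least $1/2$.

Let $Z_{j+1}\in[0,1]$ be the fraction of indices whose set at least doubles at this step. Its conditional mean is at least $1/4$. Since $2^{-z}\le1-z/2$ on $[0,1]$, the conditional mean of $2^{-Z_{j+1}}$ is at most $7/8$. No set can double more than $L$ times, so $\sum_jZ_j\le L$ always. Successive conditioning now bounds the probability of having no center at any of the times $0,\ldots,12L-1$ by
\[
2^L(7/8)^{12L}\le2^{-L}\le1/n .
\]

If a center $b_0$ does occur, the first $12L$ tuples determine a set $A$ of at least $n/8$ indices within distance $24L\lambda$ of $b_0$. By Step 1, any given good index is linked to an element of $A$ by one of the last $L$ tuples, except with probability $2^{-L}$. It is then within $25L\lambda$ of $b_0$. Thus $\delta(a,b)\le50L\lambda$ except with probability $2\gamma(T)+3/n$, which proves Eq.~(\ref{mean}).

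{\it Step 3.} Let $p(j)$ be the mean of $t(g_b/k_T)$ for a random $j$-tuple $T$ and an independent uniform $b$. This function is nonincreasing and at most $\kappa N$. Let $\gamma_u$ be the mean of $\gamma(T)$ over $u$-tuples. In Step 2, $g_b=g_ah_{ab}$, and the tuple $(T,P_1,\ldots,P_{13L},a)$ has length at most $7000Lu$. Averaging Eq.~(\ref{mean}) over $T$ therefore gives
\begin{equation}\label{p}
p(7000Lu)\le\frac{100\kappa nL^4}{u}+\kappa N\Big(4\gamma_u+\frac3n\Big).
\end{equation}

Let $T$ grow by one random index at a time. Each index that is not good raises $r(E_T)$ by at least $n/32$, and $r(E_T)$ never exceeds $r$. Hence $\sum_u\gamma_u\le32r/n$. For $7000L\le j<n$, use Eq.~(\ref{p}) with $u=\lfloor j/(7000L)\rfloor$. For smaller $j$, use $p(j)\le\kappa N$. Since $\sum_{u\le n}1/u\le2L$, we obtain
\[
\sum_{j=0}^{n-1}p(j)\le7000\kappa L\Big(200nL^5+4N+\frac{128Nr}{n}\Big).
\]
Finally, adjoin the entries of $n$ random operators in turn, and then those of all the operators. Transcendence degree is additive in towers and subadditive in the generators, so
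\[
t(\{g_a\})\le\sum_{j=0}^{n-1}p(j)+np(n)\le2\sum_{j=0}^{n-1}p(j).
\]
As $r\ge n$, this proves (v).

Theorem 1 now follows from (ii), (iii) and (v). We may assume that $N$ is large, since $C$ absorbs finitely many values of $N$. Choose
\[
n=2\lceil8KN\log N\rceil,\qquad\Delta=\lceil32KL^6\rceil .
\]
For large $N$ we have $n\ge512$, $L\le2\log N$ and $\Delta\le n/2$.

Suppose that Eq.~(\ref{orth}) holds with $M\ge d^2\Delta^2n$. The $g_a$ are linearly independent because the vectors $g_a\ket{\Psi}$ are. By (iii), we can keep $n$ of them for which $r\ge n\Delta/4\ge8KnL^6$. Each of the two terms in Eq.~(\ref{freiman}) then contributes at most $r/8$, so $t(\{g_a\})\le r/4$.

On the other hand, the $h_{ab}$ with $a\ne b$ have rank between $r-1$ and $n^2$, and their expectation values vanish. For large $N$, (ii) applies and gives $t(\{g_a\})\ge(r-1)/2>r/4$. This contradiction shows that $\mu(\Psi)<d^2\Delta^2n=O(N\log^{13}N)$.

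{\bf\textit{d. Random states nearly attain the parameter count}:} We prove Theorem 2 by the classical second-moment method for showing that a random field hits a point \cite{Kahane}. For a related result on Gaussian polynomial systems on the sphere, see Ref.~\cite{Subag}. Our equations are quadratic in the random state and are correlated with one another. We reserve a few sites to make different equations uncorrelated.

Let $N$ be large. Let $\ket{\Psi}$ have independent standard complex Gaussian amplitudes, with $\E|\Psi_j|^2=1$. Write $\tau$ for the normalized trace in any dimension, and use the operator inner product $\tau(A^\dagger B)$. Let $\ell$ be the least integer with $d^\ell>6(\kappa N)^3$, and put
\[
N'=N-\ell,\qquad M=\kappa N'-1 .
\]
It suffices to solve Eq.~(\ref{orth}) for this $M$. We need two estimates.

(vi) {\it Let $H_1,\ldots,H_q$ be orthonormal traceless Hermitian operators, where $q\le N^3$ is even and the operator norms satisfy $\|H_j\|\le N^3$. The vector with components $\bra{\Psi}H_j\ket{\Psi}/\sqrt D$ has a continuous density $f$, and}
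\begin{equation}\label{density}
f(0)\ge\frac{1-\epsilon}{(2\pi)^{q/2}},\qquad
\sup f\le\frac{1+\epsilon}{(2\pi)^{q/2}},
\end{equation}
{\it where $\epsilon=O(N^{18}/D)$ does not depend on the $H_j$}:

Put $\nu=D/N^9$. For $\omega\in\mathbb{R}^q$, the eigenvalues $\xi_l$ of $\sum_j\omega_jH_j/\sqrt D$ satisfy $\sum_l\xi_l=0$, $\sum_l\xi_l^2=|\omega|^2$ and $\xi_l^2\le|\omega|^2/\nu$. The characteristic function is $\varphi(\omega)=\prod_l(1-i\xi_l)^{-1}$. Concavity of the logarithm gives
\[
e^{-|\omega|^2/2}\le|\varphi(\omega)|\le w(\omega):=(1+|\omega|^2/\nu)^{-\nu/2}.
\]
The phase of $\varphi$ is $\sum_l(\arctan\xi_l-\xi_l)$, which has modulus at most $|\omega|^3/(3\sqrt\nu)$. Hence
\[
{\rm Re}\,\varphi(\omega)\ge e^{-|\omega|^2/2}-\frac{|\omega|^6}{18\nu}\,w(\omega).
\]
We have $w(\omega)=\E\,e^{-V|\omega|^2/2}$ for a gamma variable $V$ of shape $\nu/2$ and mean one. Therefore
\begin{gather*}
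\int w\,d\omega=(2\pi)^{q/2}\,\E V^{-q/2},\\
\int|\omega|^6w\,d\omega=(2\pi)^{q/2}q(q+2)(q+4)\,\E V^{-q/2-3}.
\end{gather*}
For the exponents needed here, $\E V^{-j}=\prod_{l=1}^j(1-2l/\nu)^{-1}=1+O(j^2/\nu)$. Fourier inversion now proves (vi).

(vii) {\it If $y_1,\ldots,y_M$ are independent Haar-random product unitaries on $N'$ sites, then}
\begin{equation}\label{energy}
\mathcal{I}:=\E\prod_{a<b}\frac{1}{1-|\tau(y_a^\dagger y_b)|^2}\le1+e^{-\Omega(N)} .
\end{equation}

To see this, write the product as $\prod_aG_a$, where $G_a=\prod_{b\ne a}(1-|\tau(y_a^\dagger y_b)|^2)^{-1/2}$. For fixed $a$, the operators $y_a^\dagger y_b$ with $b\ne a$ are independent and Haar distributed. H\"older's inequality with $M$ equal exponents gives
\begin{equation}\label{holder}
\mathcal{I}\le\big[\E(1-|\tau(y_1)|^2)^{-M/2}\big]^{M-1}.
\end{equation}
Put $z=\sum_i(1-|\tau(y_1^{(i)})|^2)$, so that $|\tau(y_1)|^2\le e^{-z}$. The function $1-|\tau(v)|^2$ on ${\rm SU}(d)$ vanishes only at the $d$ central elements, where its Hessian is positive definite. Since ${\rm SU}(d)$ has dimension $\kappa$, there is a constant $C_0$ with $\E\,e^{-\beta(1-|\tau(v)|^2)}\le(C_0/\beta)^{\kappa/2}$ for all $\beta>0$. Markov's inequality with $\beta=N'/\zeta$ then yields a constant $C_1$ such that
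\[
\Pr[z\le\zeta]\le(C_1\zeta/N')^{(M+1)/2}\qquad(\zeta>0).
\]

Split $\E(1-e^{-z})^{-M/2}$ at $1$ and at $\zeta_0=N'/(4C_1)$. The range $z>\zeta_0$ contributes at most $(1-e^{-\zeta_0})^{-M/2}=1+e^{-\Omega(N)}$. The range $1<z\le\zeta_0$ contributes at most $2^{M/2}4^{-(M+1)/2}$. For $j\ge0$ and $2^{-j-1}<z\le2^{-j}$, we have $(1-e^{-z})^{-1}\le2^{j+2}$. This range thus contributes at most $2^{-j/2}(4C_1/N')^{(M+1)/2}$, which is summable in $j$. The total is at most $1+e^{-\Omega(N)}$, and Eq.~(\ref{holder}) proves (vii).

We now construct the operators. Put $\sigma_a=a+2Ma^2$ for $a\in[M]$. For $a\ne b$, the integer $\sigma_b-\sigma_a$ determines $b-a$ by reduction modulo $2M$, and then determines $b+a$. Its absolute value is at most $3M^3$. These differences are therefore nonzero and pairwise distinct modulo $d^\ell$.

On the first $\ell$ sites, let $\Lambda$ be the diagonal operator with entries $e^{2\pi ij/d^\ell}$, $0\le j<d^\ell$. Expanding $j$ in base $d$ shows that $\Lambda$ is a product unitary up to an irrelevant phase. For a tuple $x=(x_1,\ldots,x_M)$ of product unitaries on the other $N'$ sites, take $g_a=\Lambda^{\sigma_a}\otimes x_a$. Then
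\[
h_{ab}(x)=\Lambda^{\sigma_b-\sigma_a}\otimes x_a^\dagger x_b .
\]
Operators of the form $\Lambda^{\sigma_b-\sigma_a}\otimes A$ with $a\ne b$ are traceless. Those belonging to different ordered pairs $(a,b)$ are orthogonal, whatever their second factors are.

Let $Y(x)$ have the complex components $Y_{ab}(x)=\sqrt{2/D}\,\bra{\Psi}h_{ab}(x)\ket{\Psi}$ for $a<b$, and regard it as a vector in $\mathbb{R}^q$ with $q=M(M-1)$. Apply (vi) to the operators $(h_{ab}+h_{ab}^\dagger)/\sqrt2$ and $(h_{ab}-h_{ab}^\dagger)/(i\sqrt2)$. It shows that $Y(x)$ has a continuous density, whose value at zero is at least $(1-\epsilon)(2\pi)^{-q/2}$.

For a second tuple $x'$, put $y_a=x_a'x_a^\dagger$ and
\[
c_{ab}=\tau\big(h_{ab}(x)^\dagger h_{ab}(x')\big)=\tau(y_a^\dagger y_b).
\]
For almost every $(x,x')$ we have $|c_{ab}|<1$ for all $a<b$. Then
\[
h''_{ab}=\frac{h_{ab}(x')-c_{ab}h_{ab}(x)}{\sqrt{1-|c_{ab}|^2}}
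\]
is a unit vector orthogonal to $h_{ab}(x)$. To bound its operator norm, write $h_{ab}(x)^\dagger h_{ab}(x')=\bigotimes_iv_i$. Replacing the factors by their normalized traces one at a time gives
\begin{align*}
\Big\|\bigotimes_iv_i-c_{ab}\Big\|&\le\sum_i\sqrt{d\,(1-|\tau(v_i)|^2)}\\
&\le N\sqrt{d\,(1-|c_{ab}|^2)} .
\end{align*}
Thus $\|h''_{ab}\|\le N\sqrt d$, and (vi) applies to the $2q$ normalized Hermitian parts of the $h_{ab}(x)$ and the $h''_{ab}$. After a linear change of variables, the joint density of $Y(x)$ and $Y(x')$ is everywhere at most
\[
(1+\epsilon)(2\pi)^{-q}\prod_{a<b}(1-|c_{ab}|^2)^{-1}.
\]

Let $X_\eta$ be the Haar measure of $\{x:|Y(x)|\le\eta\}$, divided by the volume of the ball of radius $\eta$ in $\mathbb{R}^q$. Fatou's lemma and Fubini's theorem give
\begin{gather*}
\liminf_{\eta\to0}\E X_\eta\ge(1-\epsilon)(2\pi)^{-q/2},\\
\E X_\eta^2\le(1+\epsilon)(2\pi)^{-q}\,\mathcal{I}.
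\end{gather*}
By the Cauchy--Schwarz inequality, the event $\min_x|Y(x)|\le\eta$ has probability at least $(\E X_\eta)^2/\E X_\eta^2$. The minimum is attained by compactness. As $\eta\to0$, these events therefore decrease to the event that $Y$ has an exact zero. Its probability is at least
\[
\frac{(1-\epsilon)^2}{(1+\epsilon)\,\mathcal{I}}\ge1-e^{-\Omega(N)} .
\]
A zero of $Y$ is a solution of Eq.~(\ref{orth}). This proves Theorem 2.

{\bf\textit{e. Conclusion}:} We have determined, up to logarithmic factors, how many outcomes of a classical game a typical entangled state can reproduce. For a Haar-random state of $N$ qubits,
\[
3N-O(\log N)\le\mu(\Psi)\le O(N\log^{13}N),
\]
where the upper bound holds with probability one and the lower bound with probability $1-e^{-\Omega(N)}$. The kind of failure found for W and Dicke states in Ref.~\cite{SOMI} is thus the rule for many players. For generic states it persists under arbitrary coordination, and it already affects games with $N^{1+c}$ different payoff vectors, for any fixed $c>0$ and large $N$. In particular, the states that generate a complete basis have measure zero for all sufficiently large $N$, which settles the volume question of Ref.~\cite{PRT} in that range.

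Our bounds are asymptotic and concern exact reproduction. The constants are large, so Theorem 1 does not replace the results of Refs.~\cite{PG,EKW} for a few parties. We have not optimized the exponent 13, and we leave open whether $\mu(\Psi)=(\kappa+o(1))N$ for typical states. It also remains to be seen whether every state, and not only a typical one, admits a number of orthogonal outputs that grows linearly with $N$.

\end{document}
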